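\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\tc}{\circledast}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Curie Temperature of the Dilute Hubbard Model on the Infinite Dimensional fcc Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dynamical mean-field equations of the Hubbard model on the infinite dimensional fcc lattice are solved at low density, with the exact impurity problem and rigorous error bounds. For every repulsion $U>0$ we prove a second order transition to a ferromagnet at positive temperature, with a Curie--Weiss susceptibility and a Brillouin magnetization curve. All homogeneous solutions in this regime are classified. The Curie temperature obeys $n=T_c[2/U+\sqrt2\ln(\sqrt2/T_c)]$ up to a relative error of order $1/\ln^2n$. Thus there is no lower critical density, and $T_c$ vanishes like $n/\ln(1/n)$.
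\end{abstract}

\maketitle

The Hubbard model was meant to explain why the electrons of a partially filled band can order ferromagnetically \cite{hub,kan}. Proofs that they do so are still rare. The best known ones treat a single hole at infinite repulsion \cite{nag}, flat or nearly flat bands \cite{flat}, or metals with several bands \cite{tt}. These theorems concern ground states and give no Curie temperature.

Positive temperatures become accessible in infinite dimensions, where the model reduces to the self-consistent Anderson impurity problem of dynamical mean-field theory (DMFT) \cite{mv,gkkr}. Ulmke solved this problem for the fcc lattice by Quantum Monte Carlo \cite{ulm1,ulm2}. He found a continuous ferromagnetic transition over a wide range of densities $n$, and fitted the data by a Curie--Weiss law and a Brillouin function. Later work determined the exact single spin flip energy at $T=0$ \cite{uhr}, explored other densities of states numerically \cite{num}, and derived the mean-field form of the critical behavior, given a transition \cite{bv}. The evidence for the transition itself has remained numerical or approximate. Mathematical work on DMFT has mainly addressed the structure and solvability of the equations \cite{ckp}.

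At low density even the qualitative picture is unsettled. A variational estimate quoted in Ref.~\cite{ulm1} gives $T_c\propto n^3$. The authors of Ref.~\cite{tam} read the Monte Carlo data as suggesting that $T_c$ vanishes at a finite density, and note the lack of an exact analysis. Kanamori's $T$-matrix approximation \cite{kan} predicts polarized ground states when the density of states diverges strongly at the band bottom \cite{wp}. We therefore ask:

\medskip
\noindent Can the ferromagnetic transition be proven, and what becomes of $T_c$ as $n\to0$?
\medskip

Two features of the fcc lattice make an answer possible. First, its density of states has so much weight at the band edge that the transition occurs while the electron gas is still nondegenerate. An expansion in the fugacity then converges for any $U$. Virial estimates of ferromagnetic transitions have been made for cold atoms, but there the predicted transition lies outside the range of the expansion \cite{myb}. Second, the edge singularity makes the $T$-matrix logarithmically small, which controls the self-consistency.

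With unit variance and the sign of the hopping chosen as in Ref.~\cite{ulm1}, the density of states is $N_0(E)=e^{-(1+\sqrt2E)/2}/\sqrt{\pi(1+\sqrt2E)}$ \cite{mh}. We use the variable $\eps=1+\sqrt2E$, so that $U$ and $T=1/\beta$ are multiplied by $\sqrt2$. Then
\begin{equation}
\rho(\eps)=\frac{e^{-\eps/2}}{\sqrt{2\pi\eps}},\qquad
u(t)\equiv\int_0^\infty\! d\eps\,\rho(\eps)e^{-\eps t}=\frac1{\sqrt{1+2t}} .
\end{equation}
The function $g(w)=\int d\eps\,\rho(\eps)/(\eps+w)$ has the representation
\begin{equation}
\frac1{g(w)}=w+1-\int\frac{d\nu(\eps)}{\eps+w},\qquad
\frac{d\nu}{d\eps}=\frac{\rho(\eps)}{|g(-\eps+i0)|^2}\le C\eps(1+\eps)\rho(\eps).
\label{nu}
\end{equation}
The bound holds because $kg(-k^2)$ is the Cauchy transform of a Gaussian, which has no zeros on the real axis and decays like $1/k$.

For chemical potentials $\mu_{\uparrow,\downarrow}=\mu\pm h$ and Matsubara frequencies $\omega$, put
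\begin{equation}
G_{\eps\sigma}=\frac1{\eps-\mu_\sigma-i\omega+\Sigma_\sigma},\quad
G_\sigma=\int\! d\eps\,\rho\,G_{\eps\sigma},\quad
\Delta_\sigma=\int\! d\nu\,G_{\eps\sigma},\quad
W_\sigma^{-1}=1-\mu_\sigma-i\omega-\Delta_\sigma .
\label{dmft}
\end{equation}
By (\ref{nu}), $G^{-1}=W^{-1}+\Sigma$. Our sign convention is $G(t)=\langle c(t)c^\dagger\rangle$ for $0<t<\beta$, and values at $t=\beta$ are limits from below. A self energy is \emph{causal} if it equals a real constant plus $\int d\lambda(E)/(i\omega-E)$ with a finite measure $\lambda\ge0$. A \emph{solution} is a causal pair $\Sigma_\uparrow,\Sigma_\downarrow$ which coincides with the exact self energy of the Anderson model with interaction $U$ and bare propagators $W_\sigma$. These are the equations simulated in Ref.~\cite{ulm1}, and we take them as the definition of the homogeneous phases in $d=\infty$.

We use three standard facts. The self energy of an Anderson model is causal, with constant $Un_{-\sigma}$ and $\lambda(\mathbb R)\le U^2/4$ \cite{lut,ckp}. The free energy $f$ of a smooth family of solutions satisfies $\partial f/\partial n_\sigma=\mu_\sigma$ \cite{gkkr}. Finally, with $\psi_\sigma=c^\dagger_{-\sigma}c_{-\sigma}c_\sigma$, the impurity equations of motion give
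\begin{equation}
\Sigma G=F,\quad F(t)=U\langle\psi(t)c^\dagger\rangle;\qquad
\Sigma=\frac R{1-WR},\quad R_\sigma(t)=Un_{-\sigma}\delta(t)-U^2\langle\psi_\sigma(t)\psi_\sigma^\dagger\rangle .
\label{eom}
\end{equation}

To state the result, let $n=n_\uparrow+n_\downarrow$, $M=n_\uparrow-n_\downarrow$, $L=\ln\beta$, and
\begin{equation}
\ell(t)=\frac1U+\frac12\ln(1+2t),\qquad U_*=\frac1{\ell(\beta)},\qquad n_0(T)=\frac{2T}{U_*}.
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{Fix $U>0$ and $K\ge2$. There is $T_0>0$ such that the following holds for $0<T<T_0$, with constants depending only on $U$ and $K$.}

\emph{i) For all densities $0<n_\sigma\le2Kn_0$ there is a solution with
\begin{equation}
\beta\mu_\sigma=\ln\frac{n_\sigma}{u(\beta)}+\beta U_*n_{-\sigma}+O(L^{-2}).
\label{eos}
\end{equation}
The remainder extends holomorphically, with the same bound, to $|n_\uparrow|,|n_\downarrow|<3Kn_0$. The family is symmetric under exchange of the spins.}

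\emph{ii) Every solution with $u(\beta)e^{\beta\mu_\sigma}\le Kn_0$ for both spins belongs to this family.}

\emph{iii) There is a critical density $n_c(T)=n_0[1+O(L^{-2})]$. At $h=0$ and $n\le n_c$ the family contains only the paramagnet. For $n_c<n\le2Kn_0$ it contains exactly two further solutions $\pm M\neq0$, and these minimize the free energy. Their magnetization and the susceptibility of the paramagnet obey
\begin{equation}
\frac Mn=\tanh\Big(\frac M{n_0}\big[1+O(L^{-2})\big]\Big),\qquad
\chi=\frac{\partial M}{\partial h}=\frac nT\;\frac{1+O(L^{-2})}{1-n/n_c}.
\label{cw}
\end{equation}
As $n\downarrow n_c$, $M^2/[n_c(n-n_c)]\to3+O(L^{-2})$. The compressibility is positive and finite in both phases.}
\medskip

Since $K$ is arbitrary, the theorem reaches polarizations arbitrarily close to saturation. Also, ii) with a larger $K$ covers all chemical potentials occurring in iii). At fixed small $n$, let $T_*$ solve $n_0(T_*)=n$. The system is paramagnetic for $T_*(1+C/\ln^2n)<T<T_0$ and ferromagnetic for $T_*/K<T<T_*(1-C/\ln^2n)$. In the units of Ref.~\cite{ulm1} this reads
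\begin{equation}
n=T_c\Big[\frac2U+\sqrt2\ln\frac{\sqrt2}{T_c}\Big]\Big[1+O\Big(\frac1{\ln^2n}\Big)\Big],
\qquad T_c\sim\frac n{\sqrt2\,\ln(1/n)} .
\label{tc}
\end{equation}

We first deduce iii) from i). Put $x=n/n_0$ and $\theta=M/n_0$. The difference of the two remainders in (\ref{eos}) is odd in $\theta$, so
\begin{equation}
\beta h=\operatorname{artanh}(\theta/x)-\theta\,[1-b(x,\theta^2)].
\end{equation}
By Cauchy's estimates, $b$ and its first derivatives are $O(L^{-2})$. Hence $\beta h/\theta$ increases strictly with $\theta^2$, and it diverges as $|\theta|\to x$. Its value at $\theta=0$ is $1/x-1+b(x,0)$. This decreases strictly with $x$ and vanishes at one point $x_c=1+O(L^{-2})$, which defines $n_c$. The number of solutions and (\ref{cw}) follow, and the minimum property follows from $\partial f/\partial M=h$.

Up to a constant and the remainder, $\beta\mu=\ln x+x$ in the paramagnet, which increases with $x$. In the ferromagnet
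\[
x=\theta\coth\theta,\qquad \beta\mu=\ln(\theta/\sinh\theta)+\theta\coth\theta+{\rm const},
\]
up to errors which are $O(L^{-2})$ together with their derivatives in $\theta^2$. Both functions have a strictly positive derivative in $\theta^2$, equal to $1/3$ and $1/6$ at $\theta=0$. This proves iii).

The proof of i) and ii) has three parts. We estimate the impurity self energy under two conditions on the bath. We then solve the self-consistency in a ball where these conditions hold. Lastly we show that every solution in ii) lies in that ball. Below, $X\lesssim X'$ means $|X|\le C(U,K)X'$, the temperature is small, and $\kappa=1/13$.

It is convenient to remove the exponential time dependence. Write
\begin{equation}
\mu_\sigma=T\ln z_\sigma+s_\sigma,\qquad \zeta\equiv\max_\sigma|z_\sigma|\lesssim LT^{1/2},\qquad s_\sigma\lesssim T .
\end{equation}
We multiply every fermionic function of $t\in[0,\beta)$ by $z_\sigma^{-t/\beta}$ and keep its name. Thus $n_\sigma=z_\sigma G_\sigma(\beta)$. Matsubara coefficients become Laplace transforms at the points $p$ with $e^{-\beta p}=-z$. With $S=\Sigma-s\delta$, Eq.~(\ref{dmft}) becomes
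\begin{equation}
G_\eps=(p+\eps+S)^{-1},\qquad W^{-1}=p+1-s-\Delta .
\label{resc}
\end{equation}
Products of transforms correspond to a twisted convolution of measures on $[0,\beta)$. For point masses, $\delta_t\tc\delta_{t'}$ equals $\delta_{t+t'}$ if $t+t'<\beta$ and $-z\delta_{t+t'-\beta}$ otherwise. We write $\delta=\delta_0$, and $*$ for the ordinary convolution on $[0,\infty)$. The total variation norm $\|\cdot\|$ is submultiplicative for both convolutions. All this makes sense for complex $z$, $s$ and $S$.

We treat the impurity by the hybridization expansion \cite{wer}, regrouped into a gas of loops in the spirit of Ginibre \cite{gin}. Each spin occupies the impurity on disjoint segments of the time circle. A segment of length $t$ has weight $e_s(t)=e^{-(1-s)t}$, and double occupation for a time $t$ has weight $e^{-Ut}$. The bath contributes a determinant of $\Delta$'s for each spin.

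In each term of the determinant, the end of a segment is joined to the beginning of a segment by a forward jump, of duration $t<\beta$ and weight $\Delta(t)$. The configuration thus splits into loops. A loop which winds $j$ times around the circle carries the factor $\pm z^j$. In $\langle\psi(t)\psi^\dagger\rangle$ there is also an open line from $0$ to $t+j\beta$, with factor $\pm z^j$, and the opposite spin must be present at times $0$ and $t$. The sign is positive for a single loop with $j=1$ and for a single line with $j=0$. No other signs will be needed. Together with (\ref{eom}), these series define $\Sigma$ for complex data as well.

The sum over all lines of length $t$ which begin and end with a segment is
\begin{equation}
\cG=e_s+e_s*\Delta*e_s+\cdots,\qquad\text{so that}\qquad W(t)=\sum_{j\ge0}(-z)^j\cG(t+j\beta).
\end{equation}
Let $\bar\cG$ be the same sum with absolute values. Let $P(t)$ be the sum over pairs of such lines with opposite spins, including their interaction, and put $\Pi=\cG_\uparrow\cG_\downarrow$. Duhamel's formula gives $P=\Pi-U\Pi*P$. Therefore the $T$-matrix
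\begin{equation}
\Gamma=U\delta-U^2P\qquad\text{satisfies}\qquad(\delta/U+\Pi)*\Gamma=\delta,\qquad |P|\le\bar\cG_\uparrow\bar\cG_\downarrow .
\label{bs}
\end{equation}

Our first condition on the bath is that, for $0\le t\le\beta$ and $j\ge1$,
\begin{equation}
\bar\cG(t)\lesssim u(t),\qquad \bar\cG(t+j\beta)\le(CL^2)^jT^{1/2},\qquad
\int_0^\beta\! dt\;t\,|\Delta(t)|\,u(\beta-t)\lesssim\beta^{3/8}.
\tag{A}
\end{equation}
We claim that it implies
\begin{equation}
\big\|\Sigma_\sigma(dt)-z_{-\sigma}\cG_{-\sigma}(\beta-t)\,\Gamma(dt)\big\|\lesssim T^{10/9},\qquad \|\Sigma_\sigma\|\lesssim L^2T .
\label{loop}
\end{equation}
The term displayed in (\ref{loop}) is the contribution to $R$ of one loop with $j=1$ and, in $\langle\psi\psi^\dagger\rangle$, one line with $j=0$. In all other terms we take absolute values and drop both the interaction and the disjointness of the segments.

Every loop passes time $0$ on a segment or during a jump. The loops of winding number $j$ therefore have total weight at most
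\[
\zeta^j\Big[\bar\cG(j\beta)+\int_0^\beta\! dt\,t|\Delta(t)|\bar\cG(j\beta-t)\Big]\lesssim\zeta^j(CL^2)^{j-1}\beta^{3/8}.
\]
The sum over $j$ is $\lesssim LT^{1/8}$, and the sum over sets of loops is bounded by its exponential. So the normalization and the additional loops cause relative errors $\lesssim LT^{1/8}$.

The open line contributes $\lesssim u(t)$. A loop present at time $0$ contributes $\lesssim\zeta T^{1/2}$, and a loop present at both $0$ and $t$ contributes $\lesssim\zeta u(t)u(\beta-t)$. Each extra winding costs a factor $\lesssim\zeta L^2$. Two different loops at $0$ and $t$ give $\zeta^2T\lesssim\zeta^2u(t)u(\beta-t)$. Since $\zeta\int_0^\beta u(t)^2u(\beta-t)dt\lesssim L^2T$, we obtain $\|R\|\lesssim L^2T$, and the error in $R$ is $\lesssim L^3T^{9/8}$. Finally $\|W\|\lesssim\beta^{1/2}$ gives $\|\Sigma-R\|\lesssim L^4T^{3/2}$. This proves (\ref{loop}).

Next we show that the main term acts like a constant energy shift. This relies on cancellations within $\Gamma$, which are captured by the norm
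\begin{equation}
|S|_*=\beta\Big|\int S(dt)\Big|+\beta\int[T(1+t)]^{1/4}\,|S|(dt),\qquad \|S\|\le T^{3/4}|S|_* .
\end{equation}
Our second condition is that, for $0\le t\le\beta$ and $0\le\tau\le t/2$,
\begin{equation}
\cG(t)-u(t)\lesssim T^\kappa u(t)+\min\{u(t),L^2T^{1/2}\},\qquad
\cG(t)-\cG(t-\tau)\lesssim u(t)\Big(\frac{1+\tau}{1+t}\Big)^{\kappa}.
\tag{B}
\end{equation}
Put $Q=\Pi-u^2$ on $[0,\beta]$. Then (B) gives $\|Q\|\lesssim\ln L$. We claim that (A) and (B) imply
\begin{equation}
\Sigma_\sigma=U_*z_{-\sigma}\cG_{-\sigma}(\beta)\,\delta+\cR_\sigma,\qquad |\cR_\sigma|_*\lesssim\frac{1+\|Q\|}L .
\label{shift}
\end{equation}
In the proof all convolutions are restricted to $[0,\beta]$.

Consider first the free bath, $\Delta_0(t)=\int d\nu\,e^{-\eps t}\lesssim u^3$ with $s=0$. By (\ref{nu}) it has $\cG=u$. Its weights are positive, so $0\le P_0\le u^2$ and $\gamma(t)=\Gamma_0([0,t])$ decreases. Integration of (\ref{bs}) gives
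\begin{equation}
\ell(t)\gamma(t)+U^2\int_0^t dt'\,P_0(t')\,[\ell(t)-\ell(t-t')]=1 .
\label{ren}
\end{equation}
The integral is bounded, so $\gamma(t)\lesssim1/\ell(t)$. Let $\Gamma^\flat$ be the restriction of $\Gamma_0$ to $[0,\beta^{1/4}]$ minus $\gamma(\beta^{1/4})\delta$. It has total mass zero, and by monotonicity of $\gamma$,
\[
\|\Gamma^\flat\|\lesssim1,\qquad\|\Gamma_0-\Gamma^\flat\|\lesssim1/L .
\]

A translation by at most $\beta^{1/4}$ changes $Q$ by $\lesssim T^{\kappa/4}$ in norm. This follows from the first part of (B) for $t\le\beta^{1/2}$ and from the second for $t\ge\beta^{1/2}$. Hence $\|\Gamma^\flat*Q\|\lesssim T^{\kappa/4}$. It follows that $\|\Gamma_0*Q\|\lesssim(1+\|Q\|)/L$ and $\|\Gamma_0*\Gamma_0*Q\|\lesssim(1+\|Q\|)/L^2$. The series for $\Gamma=\Gamma_0*(\delta+\Gamma_0*Q)^{-1}$ then yields
\begin{equation}
\|\Gamma-\Gamma_0\|\lesssim(1+\|Q\|)/L^2 .
\label{gam}
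\end{equation}
In particular $\Gamma^\sharp=\Gamma-\Gamma^\flat$ has norm $\lesssim1/L$.

We also need a pointwise bound. Multiplication by $t$ is a derivation for $*$. With the bounded function $\Theta(t)=t\Pi(t)$, Eq.~(\ref{bs}) therefore gives
\[
U^2tP=\Gamma*\Gamma*\Theta=\Gamma^\sharp*\Gamma^\sharp*\Theta+(2\Gamma-\Gamma^\flat)*(\Gamma^\flat*\Theta).
\]
The first term is $\lesssim L^{-2}$. By (B), $\Gamma^\flat*\Theta$ is bounded, and it is $\lesssim T^{\kappa/4}$ at times beyond $\beta^{1/2}$. For $t\ge\beta^{3/4}$ the measure $2\Gamma-\Gamma^\flat$ has density $\lesssim1/t$ on $[t-\beta^{1/2},t]$, so the second term is $\lesssim T^{\kappa/4}$. Thus
\begin{equation}
P(t)\lesssim\frac1{tL^2}\quad(\beta^{3/4}\le t\le\beta),\qquad
\int[T(1+t)]^\kappa u(\beta-t)\,|\Gamma|(dt)\lesssim\frac{T^{1/2}}{L^2}.
\label{point}
\end{equation}
Inserting the first bound, for the free bath, into (\ref{ren}) gives
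\begin{equation}
\gamma(\beta)=U_*[1+O(L^{-2})].
\label{ustar}
\end{equation}
Now $\cG(\beta-t)-\cG(\beta)\lesssim[T(1+t)]^\kappa u(\beta-t)$ and $\beta\zeta T^{1/2}\lesssim L$. By (\ref{point}), the main term in (\ref{loop}) differs from $z_{-\sigma}\cG_{-\sigma}(\beta)\Gamma([0,\beta])\,\delta$ by $O(1/L)$ in the norm $|\cdot|_*$. Together with (\ref{gam}) and (\ref{ustar}) this proves (\ref{shift}).

We turn to the lattice part of the equations. Consider the ball
\begin{equation}
|S_\sigma|_*<\eta,\qquad |s_\sigma|<16KT,
\label{ball}
\end{equation}
where $\eta$ is a small constant. Let $r_\eps(t)=e^{-\eps t}/(1+ze^{-\beta\eps})$, whose transform is $1/(p+\eps)$, and put $a=\eps+T$. Then $|r_\eps|\le2$, $\|r_\eps\|\lesssim1/a$ and $\|(\delta_t-\delta)\tc r_\eps\|\lesssim\min(t,1/a)$. We write $S=\delta\int S(dt)+\int S(dt)(\delta_t-\delta)$ and use
\[
\min(t,1/a)\le(at)^{1/4}/a,\qquad \min(\tau,t,1/a)\le(a\tau)^{1/8}(at)^{1/4}/a .
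\]
This gives
\begin{equation}
\|S\tc r_\eps\|\lesssim(T/a)^{3/4}|S|_*,\qquad
\|(\delta_\tau-\delta)\tc S\tc r_\eps\|\lesssim(a\tau)^{1/8}(T/a)^{3/4}|S|_* .
\end{equation}
So $G_\eps=r_\eps\tc(\delta+S\tc r_\eps)^{-1}$ is given by a convergent series. We integrate over $\eps$, using $\rho\lesssim\eps^{-1/2}$ and $d\nu\lesssim\eps^{1/2}d\eps$. For $\tau\le t/2$ the result is
\begin{equation}
\begin{aligned}
G-u&\lesssim T^{1/2}(|S|_*+\zeta), & G(t)-G(t-\tau)&\lesssim u(t)\Big(\frac{1+\tau}{1+t}\Big)^{1/8},\\
\|\Delta-\Delta_0\|&\lesssim T^{1/2}(|S|_*+\zeta),\qquad & \Delta-\Delta_0&\lesssim T^{3/4}.
\end{aligned}
\label{lat}
\end{equation}
To isolate the first order term, note that $\int d\eps\,\rho\,(r_\eps\tc r_\eps)(t)=tu(t)+O(\zeta\beta^{1/2})$. Hence
\begin{equation}
\frac{G(\beta)}{u(\beta)}=1-\Lambda(S)+q(S),\qquad
\Lambda(S)=\int\frac{(\beta-t)u(\beta-t)}{u(\beta)}\,S(dt),\qquad q(S)\lesssim|S|_*^2+LT^{1/4}.
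\label{dens}
\end{equation}
Here $\Lambda(\delta)=\beta$ and $\Lambda(S)\lesssim|S|_*$.

Both conditions on the bath hold throughout the ball. To see (A), let $N=|s|\delta+|\Delta-\Delta_0|$ on $[0,\beta)$. Comparison with the free bath gives $\bar\cG\le u+u*N*u+\cdots$. We have $\|N\|\lesssim\eta T^{1/2}$, $\int_0^\infty ue^{-Tt}dt\lesssim\beta^{1/2}$ and $u*u\lesssim1$. For small $\eta$ it follows that $\bar\cG(t)\le u(t)+CT^{1/2}e^{Tt}$. The integral in (A) is bounded by splitting it at $\beta-t=\beta^{1/4}$ and using the two estimates of $\Delta-\Delta_0$ in (\ref{lat}).

To see (B), use $W-G=W\tc G\tc(S+s\delta)$, together with $W\tc G\lesssim1$ and $W-\cG\lesssim\zeta T^{1/2}$. These give
\begin{equation}
\cG-G\lesssim T^{3/4}\quad\text{on }[0,\beta].
\label{close}
\end{equation}
With (\ref{lat}) we obtain (B), and moreover $\|Q\|\lesssim1$.

We can now prove i). For complex densities $|n_\sigma|<3Kn_0$ set $z_\sigma=n_\sigma/u(\beta)$. Given $(S,s)$ in the ball, compute $\Delta$ and from it the impurity self energy $\Sigma$. Define
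\begin{equation}
s'_\sigma=T\,[\Lambda(\Sigma_\sigma)-q(S_\sigma)],\qquad S'_\sigma=\Sigma_\sigma-s'_\sigma\delta .
\label{map}
\end{equation}
A point is fixed under this map precisely if $\Sigma=S+s\delta$ and $\Lambda(S)=q(S)$. The first equation is the self-consistency. By (\ref{dens}), the second says that the density is $n_\sigma$.

All series above converge uniformly, so the map is holomorphic in $(S,s)$ and in the densities. By (\ref{shift}) and (\ref{lat})--(\ref{close}),
\begin{equation}
|S'_\sigma|_*\lesssim1/L+|S_\sigma|_*^2,\qquad |s'_\sigma|\le8KT .
\label{contr}
\end{equation}
We choose first $\eta$ and then $T_0$ small. The ball is then mapped into the concentric ball of half the size. By the Earle--Hamilton theorem \cite{eh}, such a holomorphic map in a Banach space has exactly one fixed point, and all iterations converge to it. As a bounded limit of holomorphic functions, the fixed point is holomorphic in the densities. Uniqueness gives the spin symmetry.

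For positive densities the fixed point is causal. Start the iteration at $S=s=0$. If $s$ is real and $S+s\delta$ is causal, then (\ref{dmft}) defines a physical bath. So $s'$ is real and $S'+s'\delta=\Sigma$ is causal. Causality survives the limit because the measures $\lambda$ have bounded mass.

It remains to evaluate $s$. By (\ref{contr}) the fixed point has $|S|_*\lesssim1/L$. The function $\Lambda(\cR)$ is holomorphic and $O(1/L)$ on the ball. By the Schwarz lemma, replacing $S$ by $0$ changes it by $O(L^{-2})$. Using (\ref{dens}) and (\ref{close}) we get
\begin{equation}
\beta s_\sigma=\beta U_*n_{-\sigma}+\Lambda(\cR_\sigma)\big|_{S=0}+O(L^{-2}).
\end{equation}
At $S=0$ we have $\cG-u\lesssim T^{3/4}$, and $\Gamma-\Gamma_0=-\Gamma*\Gamma_0*Q$ gives $|\Gamma-\Gamma_0|*u\lesssim T^{3/4}$. Hence (\ref{loop}) holds there with $u$ and $\Gamma_0$ in place of $\cG$ and $\Gamma$. Since $tu^2=(1-u^2)/2$ and $u^2*\Gamma_0=UP_0$,
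\[
\Lambda(\Sigma_\sigma)\big|_{S=0}=\tfrac12(1+2\beta)\,n_{-\sigma}\,[\gamma(\beta)-UP_0(\beta)]+O(T^{1/9})=\beta U_*n_{-\sigma}+O(L^{-2}),
\]
where we used (\ref{ustar}). So $\Lambda(\cR_\sigma)|_{S=0}=O(L^{-2})$. With $\beta\mu_\sigma=\ln z_\sigma+\beta s_\sigma$ this is (\ref{eos}).

Finally we prove ii). Here no smallness of the self energy may be assumed, and we use positivity instead. Take any solution as in ii), and choose at first $s=0$ and $z=e^{\beta\mu_\sigma}$. Let $A$ be the spectral measure of $G$, with the energy $\xi$ counted from the band edge. Then
\begin{equation}
G(t)=\int\frac{e^{-t\xi}\,dA(\xi)}{1+ze^{-\beta\xi}},\qquad
-G'(t)=J(t)+F(t),\qquad J=\int d\eps\,\rho\,\eps\,G_\eps\ge0,
\label{spec}
\end{equation}
where the second equation follows from (\ref{eom}) and (\ref{resc}). At distance $y$ from the real frequency axis, causality gives $G=g(w)$ with $|{\rm Im}\,w|\ge y$. Since ${\rm Im}\,g(w)\lesssim|{\rm Im}\,w|^{-1/2}$, we have $A(I)\lesssim|I|^{1/2}$ for every interval $I$. The second moment of $A$ is bounded, because $\lambda(\mathbb R)\le U^2/4$.

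Moreover $F\ge0$. Indeed, a finite bath can be written as a chain with negative hopping and the impurity at its end \cite{yoo}. Order the fermions along the chain, first for spin $\sigma$ and then for spin $-\sigma$. In the occupation basis $e^{-tH}$, $c_\sigma$ and $\psi_\sigma$ then have nonnegative matrix elements. General baths are limits of finite ones.

Thus $-G'(\beta)\ge0$. The contribution of $\xi<0$ to $G'(\beta)$ is therefore no larger in modulus than that of $\xi>0$, which is $\lesssim T^{3/2}$. At earlier times the contribution of $\xi<0$ is smaller still. Consequently
\begin{equation}
0\le J,\,F\le-G'\lesssim u^3,\qquad G\lesssim u,\qquad n_\sigma\lesssim LT .
\label{apri}
\end{equation}
For the bound on $G$ we used $1\le\beta|\xi|$ in the region $\xi<-T$.

These bounds control $F$ and $\Delta$. By the Schwarz inequality, $F^2\le U^2G\,\langle\psi(t)\psi^\dagger\rangle$. The last factor is convex in $t$. It is at most $n_{-\sigma}$ at $t=0$ and equals $F(\beta)/U$ at $t=\beta$. So $F\lesssim(LT)^{1/2}$, and interpolation with (\ref{apri}) gives the first of the bounds
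\begin{equation}
F\lesssim T^\kappa u^{5/2},\qquad 0\le\Delta\lesssim L^2u^3 .
\label{fd}
\end{equation}
For the second, the energies $\eps\le L^2$ contribute $\lesssim L^2J$, by (\ref{nu}). The remaining energies have $\nu$-measure $\lesssim e^{-L^2/3}$, and there $G_\eps\lesssim1$. To see the latter, note that $zG_\eps(\beta)$ is the occupation of a free level coupled to the bath $\lambda$, and so decreases with $\eps$. Hence $G_\eps(\beta)\lesssim G(\beta)$ for $\eps\ge1$. Also $G_\eps(0)\le1$, and $G_\eps$ is convex in $t$.

We can now compare $\cG=\bar\cG$ with $G$. Let $D=\partial_t+1-\Delta*$, so that $D\cG=\delta$, and extend $G$ by zero to $t\ge\beta$. The part of $DG$ on $t\ge\beta$ is $-\delta_\beta*Y$, with the measure on $[0,\beta)$
\[
Y(dt)=G(\beta)\,\delta(dt)+dt\int_t^\beta dt'\,\Delta(t')G(\beta+t-t'),\qquad 0\le Y\lesssim L^2T^{1/2}(\delta+u\,dt).
\]
Folding this part back with the factor $-z$ must reproduce Dyson's equation $W^{-1}G=1-F$. Therefore $DG=\delta-B-\delta_\beta*Y$ with $B=F+zY$, that is,
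\begin{equation}
\cG=G*\sum_{k\ge0}(B+\delta_\beta*Y)^{*k}.
\end{equation}
By (\ref{fd}), $0\le B\lesssim T^\kappa(\delta+u^{5/2}dt)$. Since $u*u^{5/2}\lesssim u$, we find $0\le\cG-G\lesssim T^\kappa u$ on $[0,\beta]$. Each factor $\delta_\beta*Y$ advances the time by at least $\beta$, while $\|Y\|\lesssim L^2$ and $u*Y\lesssim L^2T^{1/2}$. Together with (\ref{fd}) this proves (A).

Now (\ref{loop}) applies and gives $\|\Sigma\|\lesssim L^2T$. From $G_\eps=r_\eps-r_\eps\tc\Sigma\tc G_\eps$ and $G_\eps\ge0$ we obtain
\[
G-u\lesssim\zeta T^{1/2}+\|\Sigma\|\,\|G\|\lesssim L^2T^{1/2}.
\]
With (\ref{apri}) this proves (B). Hence (\ref{shift}) yields
\begin{equation}
|\Sigma_\sigma-U_*n_{-\sigma}\delta|_*\lesssim(\ln L)/L .
\label{enter}
\end{equation}

Any other choice $s\lesssim T$ multiplies $\Sigma$ by $e^{st}$. This operation is bounded in $|\cdot|_*$ and fixes $\delta$, so it preserves (\ref{enter}). For $s_\sigma=U_*n_{-\sigma}$ we get $|S|_*=o(1)$. Then (\ref{lat}) gives $n_\sigma=z_\sigma u(\beta)[1+o(1)]\le2Kn_0$. A further change of $s_\sigma$ by $o(T)$ makes $z_\sigma=n_\sigma/u(\beta)$ exact. The solution is then a fixed point of (\ref{map}) in the ball (\ref{ball}), so it is the one constructed in i). This completes the proof.

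The result explains why an itinerant system can show the magnetic behavior of localized spins. The Fermi energy of the polarized band is about $\pi n^2/2$, far below $T_c$. At the transition the electrons therefore form a Boltzmann gas with the Curie susceptibility $n/T$. Equation~(\ref{tc}) is the Stoner criterion for this gas, with Kanamori's effective interaction cut off at the thermal energy. To leading order $T_c$ does not depend on $U$, and the Hartree--Fock value $Un/2$ is too large by a logarithmic factor. Since the gas is nondegenerate, the Fermi liquid constraint discussed in Ref.~\cite{ulm1} does not apply to this transition.

The theorem has definite limits. We have not estimated $T_0$, and make no claim at the density $n=0.58$ emphasized in Ref.~\cite{ulm1}, nor for $T/T_c\to0$. The classification concerns homogeneous solutions without pairing. The reduction of the lattice model to the DMFT equations is taken from the literature.

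In summary, we have proven that these equations have a second order ferromagnetic transition at positive temperature on the infinite dimensional fcc lattice, for every $U>0$ and all sufficiently low temperatures. The phase boundary extends to zero density and is given by Eq.~(\ref{tc}). This excludes both a lower critical density and the law $T_c\propto n^3$.

\begin{thebibliography}{99}
\bibitem{hub} J. Hubbard, Proc. R. Soc. London A \textbf{276}, 238 (1963); M. C. Gutzwiller, Phys. Rev. Lett. \textbf{10}, 159 (1963).
\bibitem{kan} J. Kanamori, Prog. Theor. Phys. \textbf{30}, 275 (1963).
\bibitem{nag} Y. Nagaoka, Phys. Rev. \textbf{147}, 392 (1966).
\bibitem{flat} A. Mielke and H. Tasaki, Commun. Math. Phys. \textbf{158}, 341 (1993); H. Tasaki, Phys. Rev. Lett. \textbf{75}, 4678 (1995).
\bibitem{tt} A. Tanaka and H. Tasaki, Phys. Rev. Lett. \textbf{98}, 116402 (2007); J. Stat. Phys. \textbf{163}, 1049 (2016).
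\bibitem{mv} W. Metzner and D. Vollhardt, Phys. Rev. Lett. \textbf{62}, 324 (1989); A. Georges and G. Kotliar, Phys. Rev. B \textbf{45}, 6479 (1992); M. Jarrell, Phys. Rev. Lett. \textbf{69}, 168 (1992).
\bibitem{gkkr} A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. \textbf{68}, 13 (1996).
\bibitem{ulm1} M. Ulmke, arXiv:cond-mat/9512044.
\bibitem{ulm2} M. Ulmke, Eur. Phys. J. B \textbf{1}, 301 (1998).
\bibitem{uhr} G. S. Uhrig, Phys. Rev. Lett. \textbf{77}, 3629 (1996).
\bibitem{num} J. Wahle, N. Bl\"umer, J. Schlipf, K. Held, and D. Vollhardt, Phys. Rev. B \textbf{58}, 12749 (1998); Y. Kamogawa, J. Nasu, and A. Koga, arXiv:1904.01724.
\bibitem{bv} K. Byczuk and D. Vollhardt, Phys. Rev. B \textbf{65}, 134433 (2002).
\bibitem{ckp} \'E. Canc\`es, A. Kirsch, and S. Perrin-Roussel, arXiv:2406.03384; M. Lindsey, Ph.D. thesis, University of California, Berkeley (2019).
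\bibitem{tam} T. Tamashiro, S. Nohara, K. Miyagi, and Y. Kakehashi, arXiv:1104.4250.
\bibitem{wp} J. Wang and P. Pieri, arXiv:2606.16912. See also P. Pieri, S. Daul, D. Baeriswyl, M. Dzierzawa, and P. Fazekas, Phys. Rev. B \textbf{54}, 9250 (1996).
\bibitem{myb} P. Massignan, Z. Yu, and G. M. Bruun, arXiv:1301.3163.
\bibitem{mh} E. M\"uller-Hartmann, in \emph{Proc. V Symp. Phys. of Metals}, edited by E. Talik and J. Szade (1991), p.~22.
\bibitem{lut} J. M. Luttinger, Phys. Rev. \textbf{121}, 942 (1961).
\bibitem{wer} P. Werner, A. Comanac, L. de' Medici, M. Troyer, and A. J. Millis, Phys. Rev. Lett. \textbf{97}, 076405 (2006).
\bibitem{gin} J. Ginibre, J. Math. Phys. \textbf{6}, 238 (1965).
\bibitem{eh} C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. \textbf{16}, 61 (1970). For an earlier application to Dyson equations see J. W. Helton, R. Rashidi Far, and R. Speicher, Int. Math. Res. Not. \textbf{2007}, rnm086.
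\bibitem{yoo} J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo, and H. U. Baranger, J. Phys. A \textbf{38}, 10307 (2005).
\end{thebibliography}

\end{document}
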